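\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Yh}{\widehat{Y}}

\title{Interference Across Groups and Sensitivity Analysis:\\
Randomization Limits the Reach of Spillover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-stage randomized studies estimate direct, indirect, total and overall effects on the premise that groups do not affect one another. The usual substitute for this premise is that interference fades with distance, a property that has been justified in the causal literature when interactions are weak. We show that, when individuals reinforce one another's outcomes, randomization within groups itself limits interference across groups, however strong the interactions are. No parametric form or homogeneity is assumed. For an arbitrary network, we bound the bias due to interference across groups, averaged over coverage levels, by the strength of the ties that cross group boundaries divided by a measure of the effect of one's own treatment. The bound contains no social multiplier, and no design or estimator can improve on its order. For geographic networks in the plane, we prove that the bias vanishes polynomially with group size at every coverage strictly between zero and one. The standard estimators are then consistent without partial interference. In the same networks, the effect of treating everyone versus no one cannot be consistently estimated under any design.
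\end{abstract}

\section{Introduction}

Sobel (2006) gave the name \emph{partial interference} to the assumption that a population splits into groups that do not affect one another. Hudgens and Halloran (2008) built the two-stage design on it. Groups are randomized to a level of coverage, individuals are then randomized to treatment, and direct, indirect, total and overall effects can all be estimated without bias. The assumption is seldom literally true, since villages have neighbors and pupils have friends at other schools. VanderWeele, Tchetgen Tchetgen and Halloran (2014) ended their account of sensitivity analysis under interference with a list of open problems. Among them were interference across groups and sensitivity analysis in the absence of independent clusters.

The difficulty is amplification. If people respond weakly to one another, a few ties across a boundary do little harm. If they respond strongly, a group can have two self-sustaining states, and a few outside ties can decide between them. The effect of a distant assignment then need not fade at all. Later work has largely proceeded by excluding this case, although strong social reinforcement is often the reason for studying spillover in the first place.

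In this paper we show that the case need not be excluded. Outside ties can decide the state of a group only when the group is almost exactly balanced between two states. Each treated individual shifts that balance. It follows that outside ties matter over only a short range of coverages. In the plane, the chance variation produced by individual randomization upsets the balance even at a fixed coverage. We turn these two observations into finite-sample bounds.

Section~1.1 describes some settings and the related literature. Section~2 defines the causal effects and states the assumptions. Section~3 contains the new results, with Theorems~1 and~2 covering arbitrary networks and Theorem~3 covering the plane. Section~4 discusses limitations. All proofs are in the Appendix.

\subsection{Motivating Examples}

\subsubsection{Interference between neighboring clusters}

Suppose a sanitation program is offered to 30\% of households in some villages and to 70\% in others, and households imitate their neighbors. The policy question concerns a whole region at 70\% coverage. In the trial, a village at 70\% borders villages at 30\%.

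Leung (2022b, 2023) showed that cluster designs can be consistent in such settings if interference is assumed to decay with distance at a sufficient rate. Leung (2022a) derived decay conditions of this kind from models of social interaction in which the strength of influence is restricted. We obtain decay, on average over the randomization, without such a restriction.

\subsubsection{Interference and chain graph models}

Suppose each person repeatedly reconsiders a binary choice in the light of the current choices of others. Under logit responses with symmetric influence, the long-run outcomes form a Markov random field (Blume, 1993; see also Brock and Durlauf, 2001). Lauritzen and Richardson (2002) gave such models a causal interpretation. Tchetgen Tchetgen, Fulcher and Shpitser (2021) used them for causal inference in a single network, with conditional models shared across individuals. Bhattacharya and Sen (2024) obtained guarantees for dense networks when the total interaction is sufficiently weak. We work with this type of outcome, but every individual may have a different, unknown response function, and none of these functions is estimated.

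\subsubsection{Random fields in statistical physics}

The mechanism we use comes from physics. Boundary conditions affect an Ising magnet only where its free energy fails to be differentiable (Lebowitz and Martin-L\"of, 1972). Theorem~1 is a quantitative relative of this fact, with coverage in place of the external field.

Imry and Ma (1975) predicted, and Aizenman and Wehr (1990) proved, that a random external field removes first-order transitions in two dimensions. For the translation-invariant Ising model with independent Gaussian fields, Chatterjee (2018) gave a rate of decay for boundary influence, and Aizenman and Peled (2019) gave a power law. Ding and Xia (2021) and Aizenman, Harel and Peled (2020) proved exponential decay in the nearest-neighbor case. Dario, Harel and Peled (2024) treated general spin systems with Gaussian disorder, at iterated-logarithm rates in the plane.

These results do not cover a trial, in which the random field takes two values and the population is heterogeneous. Our proof of Theorem~3 takes from Aizenman and Peled (2019) the idea of comparing a surface term with the effect of shifting the field. It combines this with an induction over squares that needs no translation invariance, no Gaussian variables and no pairwise form for the interactions. To our knowledge, both the resulting theorem and the connection with causal inference are new.

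\subsubsection{Other approaches}

Aronow and Samii (2017) allow general interference when a correct exposure mapping is known. Kandiros, Harshaw and S\"avje (2026) and Karwa and Airoldi (2026) study minimax risks when interference stops at network neighbors. S\"avje, Aronow and Hudgens (2021) allow limited interference of unknown form and estimate direct effects. Basse and Airoldi (2018) show that the effect of treating everyone cannot be estimated when interference is unrestricted. In our setting every outcome can depend on every assignment, and the targets include indirect and overall effects.

\section{Formalization}

\subsection{Notation}

There are $n$ individuals, partitioned into groups $A_1,\dots,A_N$ of sizes $n_1,\dots,n_N$. Let $N^*=n^2/\sum_g n_g^2$, which equals $N$ for groups of equal size. For each assignment $z\in\{0,1\}^n$, the potential outcomes $Y(z)\in\{0,1\}^n$ form a random vector with law $P_z$. We assume that $P_z$ gives every configuration positive probability. Outcomes are coded so that treatment favors the value 1.

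All baseline characteristics, measured or not, are held fixed and absorbed into $P_z$. The assignment $Z$ is independent of the potential outcomes, and we observe $Z$ and $Y=Y(Z)$ once.

Any positive law is determined by its conditional log odds
\[
\lambda_i(y,z)=\operatorname{logit}P_z(Y_i=1\mid Y_j=y_j\text{ for all }j\ne i).
\]
Inequalities between vectors are coordinatewise.

\subsection{Treatment Assignment Mechanisms}

Under \emph{coverage} $\alpha$, individuals are treated independently with probability $\alpha$. We write $E_\alpha$ for expectation when this applies to the whole population. In a \emph{two-stage design}, the groups independently draw coverages $\alpha_g$ from a finite set, taking the value $\alpha$ with probability $\pi(\alpha)$. Individuals are then assigned according to the coverage of their group. This is the simple randomization scheme of Tchetgen Tchetgen and VanderWeele (2012).

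\subsection{Direct, Indirect, Total and Overall Causal Effects}

For $s=0,1$, define the population average potential outcomes
\[
\Yb(s;\alpha)=\frac1n\sum_iE_\alpha Y_i(z_i=s,Z_{-i}),
\qquad
\Yb(*;\alpha)=\frac1n\sum_iE_\alpha Y_i(Z).
\]
The four effects are
\[
\begin{array}{ll}
\text{direct: }\Yb(1;\alpha)-\Yb(0;\alpha), &
\text{indirect: }\Yb(0;\alpha)-\Yb(0;\alpha'),\\[3pt]
\text{total: }\Yb(1;\alpha)-\Yb(0;\alpha'), &
\text{overall: }\Yb(*;\alpha)-\Yb(*;\alpha').
\end{array}
\]
They refer to policies applied to the entire population. Under partial interference they reduce to the usual definitions, with groups weighted by size. It suffices to study $\Yb(s;\alpha)$ for $s\in\{0,1,*\}$.

Put $f_1=\alpha$, $f_0=1-\alpha$ and $f_*=1$. When $f_s>0$, let $w_i=1\{Z_i=s\}/f_s$ for $s=0,1$, and let $w_i=1$ for $s=*$. The standard two-stage estimator is
\begin{equation}\label{est}
\Yh(s;\alpha)=\frac1n\sum_g\frac{1\{\alpha_g=\alpha\}}{\pi(\alpha)}\sum_{i\in A_g}w_iY_i .
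\end{equation}

\subsection{Interference Across Groups}

We replace partial interference with two conditions.

\begin{assumption}
Each $\lambda_i(y,z)$ is nondecreasing in $y$ and in $z$.
\end{assumption}

\begin{assumption}
For some $\beta>0$, changing $z_i$ from 0 to 1 raises $\lambda_i(y,z)$ by at least $\beta$, for all $i$, $y$ and $z_{-i}$.
\end{assumption}

Assumption~1 says that individuals reinforce one another. Assumption~2 says that treatment has some effect on each recipient. Both hold in the auto-logistic model
\[
\lambda_i=a_i+b_iz_i+\sum_{j\ne i}(h_{ij}y_j+b_{ij}z_j)
\]
with arbitrary intercepts, $b_i\ge\beta$, $b_{ij}\ge0$ and $h_{ij}=h_{ji}\ge0$. They also allow interactions of higher order among outcomes and treatments.

For $j\ne i$, let $J_{ij}$ be the largest change in $\lambda_i$ that can be produced by changing only $(y_j,z_j)$, and set $J_{ii}=0$. Let $B_{ij}\le J_{ij}$ be the largest change produced by changing only $z_j$, and let $B$ be an upper bound on $\max_j\sum_{i\ne j}B_{ij}$. We may take $B=0$ if one person's treatment affects others only through that person's outcome. Our sensitivity parameters are
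\begin{equation}\label{par}
\kappa=\frac1n\sum_g\sum_{i\in A_g}\sum_{j\notin A_g}J_{ij},
\qquad
\rho=e^{-B}(1-e^{-\beta}).
\end{equation}
Thus $\kappa$ is the average strength of a person's ties to other groups, on the log odds scale. Partial interference, with independent groups, corresponds to $\kappa=0$.

\subsection{Inference and Challenges}

Suppose the row and column sums of $(J_{ij})$ are at most $J<4$. Dobrushin's comparison theorem (Georgii, 2011, Chapter~8) then bounds the bias of (\ref{est}) by $\kappa/(4-J)$. The denominator reflects the social multiplier, and the bound is unavailable for $J\ge4$. Amplification can indeed become unbounded. Proposition~2 below gives a square grid, which can be cut into groups with $\kappa\to0$, where the effect of universal treatment cannot be estimated at all. We therefore need an argument that does not rely on contraction.

\section{Interference Across Groups and Sensitivity Analysis}

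\subsection{Overview}

We first place the true population between two hypothetical populations in which partial interference holds. The distance between them bounds the bias. We then control that distance in two ways. The first applies to every network and averages over coverage. The second applies to planar geography and holds at each fixed coverage.

\subsection{Bounds from Isolated Groups}

For a set $A$ of individuals and $i\in A$, put $c_i^A=\sum_{j\notin A}J_{ij}$. Let $P_z^{A,-}$ be the law of the outcomes in $A$ when everyone outside $A$ is untreated, conditional on all outside outcomes being 0. Define $P_z^{A,+}$ by
\[
P_z^{A,+}(y)\propto P_z^{A,-}(y)\exp\Big(\sum_{i\in A}c_i^Ay_i\Big).
\]
Both laws depend on $z$ only through $z_A$. They represent the least and the most support that $A$ could receive from outside. Let $m_i^{A,\pm}(z)=P_z^{A,\pm}(Y_i=1)$, and define
\[
\delta_i^A(z)=\max_{s=0,1}\big\{m_i^{A,+}(s,z_{-i})-m_i^{A,-}(s,z_{-i})\big\},
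\qquad
\Delta(\alpha)=\frac1n\sum_g\sum_{i\in A_g}E_\alpha\,\delta_i^{A_g}(Z).
\]

In the \emph{lower} and \emph{upper populations}, the groups are independent, with laws $P_z^{A_g,-}$ and $P_z^{A_g,+}$, respectively. Denote their average potential outcomes by $\Yb^-(s;\alpha)$ and $\Yb^+(s;\alpha)$.

\begin{proposition}
Under Assumption 1, the following hold for $s\in\{0,1,*\}$.

(a) Whatever the law of $Z$, one can construct $Y^-\le Y\le Y^+$ so that $(Z,Y^-)$ and $(Z,Y^+)$ are distributed as data from the lower and upper populations.

(b) The functions $\Yb^-,\Yb,\Yb^+$ are nondecreasing in $\alpha$, and
\[
\Yb^-(s;\alpha)\le\Yb(s;\alpha)\le\Yb^+(s;\alpha)\le\Yb^-(s;\alpha)+\Delta(\alpha).
\]

(c) In a two-stage design, for every $x>0$,
\[
\Pr\big\{|\Yh(s;\alpha)-\Yb(s;\alpha)|>\Delta(\alpha)+x\big\}
\le2\exp\{-2N^*\pi(\alpha)^2f_s^2x^2\}.
\]
\end{proposition}

Parts (a) and (b) allow existing methods to be reused. Take any confidence limit for $\Yb(s;\alpha)$ that is valid under partial interference and nondecreasing in $Y$. It remains valid in the connected population once it is moved outward by $\Delta(\alpha)$.

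This includes limits from a sensitivity analysis for unmeasured confounding. In our formulation, confounding means that the law of $Z$ is unknown and may be related to the family $(P_z)$. Part (a) holds for every law of $Z$, and $\Delta(\alpha)$ depends only on the policy being evaluated. The allowance for confounding and the allowance for interference across groups therefore add.

\subsection{Sensitivity Analysis for Arbitrary Networks: Approach 1}

\begin{theorem}
Under Assumptions 1 and 2, for every network and every partition into groups,
\[
\int_0^1\Delta(\alpha)\,d\alpha\le\frac{\kappa}{\rho}.
\]
\end{theorem}

The ties among outcomes within groups do not enter the bound. Strong reinforcement can concentrate the bias at particular coverages, but it cannot push the total above $\kappa/\rho$. If a trial's coverage is drawn uniformly from an interval of length $\eta$, the expected value of $\Delta$ at that coverage is at most $\kappa/(\rho\eta)$.

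For illustration, suppose each person's ties sum to 6 on the log odds scale, which is beyond the range of the contraction argument. Suppose 1\% of this weight crosses group boundaries, treatment at least quadruples the recipient's conditional odds, and $B=0$. Then the absolute bias, averaged over coverages, is at most $0.06/0.75=0.08$.

Theorem~1 also gives bounds at a prespecified coverage. If $0\le\alpha-\eta<\alpha+\eta\le1$, then
\begin{equation}\label{shift}
\Yb^+(s;\alpha-\eta)-\frac{\kappa}{\rho\eta}
\le\Yb(s;\alpha)\le
\Yb^-(s;\alpha+\eta)+\frac{\kappa}{\rho\eta}.
\end{equation}
By Proposition~1(a), an ordinary monotone lower limit computed from groups at coverage $\alpha-\eta$ is valid for $\Yb^+(s;\alpha-\eta)$. An ordinary upper limit from groups at $\alpha+\eta$ is valid for $\Yb^-(s;\alpha+\eta)$. A sensitivity analysis reports the resulting interval over a range of values of the single quantity $\kappa/\rho$.

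The next result shows that a two-stage design estimates the whole coverage--response curve as well as is possible, up to a constant factor, when groups are large and numerous. For an estimated curve $\widehat F$, define
\[
\mathcal R(\widehat F)=E\int_0^1|\widehat F(\alpha)-\Yb(*;\alpha)|\,d\alpha .
\]

\begin{theorem}
(a) Let $\ell=\lceil (N^*)^{1/3}\rceil$, and use a two-stage design with equally likely coverages $1/\ell,2/\ell,\dots,1$. Put $\widehat F(\alpha)=\Yh(*;\lceil\ell\alpha\rceil/\ell)$ for $\alpha\in(0,1]$. Under Assumptions 1 and 2,
\[
\mathcal R(\widehat F)\le\frac{\kappa}{\rho}+3(N^*)^{-1/3}.
\]

(b) Fix $0<\kappa_0\le\beta\le1$. Consider all populations that satisfy Assumptions 1 and 2 with $\kappa\le\kappa_0$ and $B=\kappa_0$. As $N^*\to\infty$ and $\min_gn_g\to\infty$,
\[
\frac{\kappa_0}{24\beta}-o(1)\le\inf\sup\mathcal R(\widehat F)\le\frac{6\kappa_0}{\beta}+o(1).
\]
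The supremum is over these populations. The infimum is over all laws of $Z$ and all estimators.
\end{theorem}

In particular, with $\rho$ bounded away from zero, the curve is consistently estimable whenever the network can be cut into many groups with $\kappa\to0$. The estimator does not use $\kappa$, $\rho$ or any knowledge of the interactions.

\subsection{Sensitivity Analysis for Geographic Networks: Approach 2}

Theorem~1 leaves open the possibility that the bias is large at exactly the coverage of interest. We now show that this cannot happen for large groups in the plane.

\begin{assumption}
Each individual lives in a cell of the grid $\mathbb Z^2$, with at most $K$ individuals per cell. We have $J_{ij}=0$ unless $i$ and $j$ live in the same cell or in cells sharing a side or corner. For some finite $J>0$, $\sum_jJ_{ij}\le J$ for all $i$.
\end{assumption}

The width of a cell is the range of direct contact. Influence passed on through other people can travel any distance. The constant $J$ may be arbitrarily large. We identify a square of cells with the set of individuals living in it.

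\begin{theorem}
Suppose Assumptions 1--3 hold, and let $0<\varepsilon\le1/2$. There is a constant $\gamma>0$, depending only on $K,J,\rho$ and $\varepsilon$, with the following property. Let the $Z_i$ be independent, with $\Pr(Z_i=1)=p_i\in[\varepsilon,1-\varepsilon]$. Then for every square $Q$ of $L\times L$ cells, with $L$ a power of two,
\[
E\sum_{i\in Q}\delta_i^Q(Z)\le2KL^{2-\gamma}.
\]
\end{theorem}

A square has at most $KL^2$ residents. The theorem therefore says that all outside treatments and outcomes together have vanishing influence on an average resident of a large, populated square. The decay of interference is a consequence of the randomization.

\begin{corollary}
Suppose Assumptions 1--3 hold and the population lives in a square of $D\times D$ cells, where $D$ is a power of two and $n\ge kD^2$ for a fixed $k>0$. Divide it into square groups of side $L$, also a power of two. Then
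\[
\Delta(\alpha)\le(2K/k)L^{-\gamma}\qquad\text{for all }\alpha\in[\varepsilon,1-\varepsilon].
\]
For coverages in this range the following hold, uniformly over all such populations.

(a) In a two-stage design with fixed $\pi$ and with $L$ of order $n^{1/(2+2\gamma)}$, the estimators of the direct, indirect, total and overall effects based on (\ref{est}) have error $O_p(n^{-\gamma/(2+2\gamma)})$.

(b) Suppose instead that individuals are treated independently with known probabilities $p_i\in[\varepsilon,1-\varepsilon]$. Then the inverse probability weighted estimator
\[
\frac1n\sum_g\Big\{\prod_{j\in A_g}\Big(\frac{\alpha}{p_j}\Big)^{Z_j}\Big(\frac{1-\alpha}{1-p_j}\Big)^{1-Z_j}\Big\}\sum_{i\in A_g}w_iY_i
\]
is consistent for $\Yb(s;\alpha)$, provided that $L\to\infty$ and $L^2=o(\log n)$.

(c) For a constant $C$ not depending on $n$,
\[
|\Yb(s;\alpha)-\Yb(s;\alpha')|\le C|\alpha-\alpha'|^{\gamma/(2+\gamma)}.
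\]
\end{corollary}

The estimator in (b) is of the type proposed by Tchetgen Tchetgen and VanderWeele (2012) for independent clusters. Here the clusters are merely squares drawn on a map, and no randomization at the group level is needed. Part (c) rules out discontinuous tipping points at intermediate coverage, whatever the strength of conformity.

The restriction to coverages strictly between 0 and 1 is essential.

\begin{proposition}
There are constants $J$ and $c>0$ with the following property. For every $\beta>0$ and every sufficiently large square grid with one individual per cell, each design and each estimator of $\Yb(*;1)-\Yb(*;0)$ has expected absolute error at least $c$ in some population satisfying Assumptions 1--3 with $B=0$.
\end{proposition}

Thus the effects of partial coverage studied by Hudgens and Halloran (2008) are estimable in a class of populations in which the effect of treating everyone is not. When all members of a group receive the same assignment, no randomness remains to upset the balance between two states.

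\subsection{A Comparison of the Two Approaches}

The first approach needs no geometry and has a constant that can be used in practice. It requires either averaging over coverage or, as in (\ref{shift}), observing coverages on both sides of the target. The second approach applies to a conventional trial with two fixed coverages, but it needs local contact in the plane.

The difference comes from the size of two competing terms. In a cube of side $L$ in dimension $d$, outside ties can change the log odds between two states by order $L^{d-1}$. Changing the coverage by $\eta$ changes them by order $\eta L^d$, which is the larger term in any dimension. Chance variation at a fixed coverage changes them by order $L^{d/2}$, which keeps pace with the boundary only for $d\le2$.

The analogue of Theorem~3 is in fact false for $d=3$. Take $\lambda_i=h\sum_{j\sim i}(y_j-\frac12)+b(z_i-\frac12)$ on the cubic lattice, with $h$ large, $b/h$ small and $\alpha=1/2$. This is the random field Ising model, in which boundary influence persists at all distances (Bricmont and Kupiainen, 1988). Theorem~1 continues to apply there.

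\section{Discussion}

We have shown that two-stage studies tolerate interference across groups without a weak-interaction condition. For arbitrary networks we found the optimal order of the average bias. For geographic networks we proved consistency at every interior coverage and showed that it fails at the endpoints.

The exponent $\gamma$ given by our proof is extremely small when $J/\rho$ is large, and we do not claim that it is optimal. Theorem~3 should be read as a consistency result, while numerical sensitivity analysis should use Theorem~1. The results for the homogeneous Ising model suggest that the decay may be exponential. If so, nearly parametric rates would follow, but we have not proved this.

Our outcomes are binary and mutually reinforcing, and treatment must have some effect on everyone. Competition between individuals is not covered. The parameters $J_{ij}$ describe conditional odds, so they are natural for outcomes that have settled into an equilibrium. They need not be small or local for the final state of an outbreak started from a single case. Extensions to such transient processes, and to allocations that fix the number treated in each group, remain open.

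\appendix
\section*{Appendix}

\subsection*{Derivations for the Bounds from Isolated Groups}

We use the theorem of Holley (1974) in the form given by Georgii, H\"aggstr\"om and Maes (2001, Theorem~4.8). Let $P$ and $P'$ be positive laws on $\{0,1\}^A$. Suppose that, for each $i$ and all $y\le y'$, the conditional log odds of coordinate $i$ under $P$ at $y$ is at most that under $P'$ at $y'$. Then there is a coupling with $Y\le Y'$. We write $P\preceq P'$.

Let $\lambda_i^A(y,z)$ denote $\lambda_i$ with all outcomes and treatments outside $A$ set to 0. The conditional log odds under $P_z^{A,-}$ and $P_z^{A,+}$ are $\lambda_i^A$ and $\lambda_i^A+c_i^A$, respectively. Write $E_z^{A,\pm}$ for the corresponding expectations.

\begin{lemma}
Under Assumption 1:

(a) $\bigotimes_gP_z^{A_g,-}\preceq P_z\preceq\bigotimes_gP_z^{A_g,+}$.

(b) $P_z^{A,-}\preceq P_z^{A,+}$, and both laws are stochastically nondecreasing in $z$.

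(c) If $i\in A'\subseteq A$ and $z,z'$ agree on $A'$, then
\[
m_i^{A',-}(z)\le m_i^{A,\pm}(z')\le m_i^{A',+}(z).
\]
In particular, $\delta_i^A\le\delta_i^{A'}$.
\end{lemma}

\begin{proof}
Changing the individuals outside $A$ one at a time gives $\lambda_i^A\le\lambda_i\le\lambda_i^A+c_i^A$. All three functions are nondecreasing, so Holley's theorem gives (a) and (b).

For (c), condition $P_{z'}^{A,\pm}$ on the outcomes in $A\setminus A'$. The conditional log odds of any $j\in A'$ then lies between $\lambda_j^{A'}$ and
\[
\lambda_j^{A'}+\sum_{l\in A\setminus A'}J_{jl}+c_j^A=\lambda_j^{A'}+c_j^{A'}.
\]
Apply Holley's theorem and average over the conditioning outcomes.
\end{proof}

\begin{proof}[Proof of Proposition 1]
For (a), condition on $Z$ and join the two couplings of Lemma~1(a) along their common coordinate $Y$. Part (b) follows from Lemma~1(a), Lemma~1(b) and the definition of $\Delta$. The monotonicity of $\Yb$ is the case of Lemma~1(b) in which $A$ is the whole population.

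For (c), let $\Yh^\pm$ be (\ref{est}) computed from $Y^\pm$. The weights are nonnegative, so $\Yh^-\le\Yh\le\Yh^+$. Each of $\Yh^\pm$ has mean $\Yb^\pm(s;\alpha)$ and is a sum of independent terms, the $g$th of which lies in $[0,n_g/\{n\pi(\alpha)f_s\}]$. Apply Hoeffding's inequality to the upper tail of $\Yh^+$ and the lower tail of $\Yh^-$, and use (b).
\end{proof}

\subsection*{Derivations for Arbitrary Networks: Approach 1}

Define
\[
G_A(z)=\log E_z^{A,-}\exp\Big(\sum_{i\in A}c_i^AY_i\Big),
\qquad\text{so that}\qquad
0\le G_A\le\sum_{i\in A}c_i^A .
\]
Write $\nabla_iG_A(z)=G_A(1,z_{-i})-G_A(0,z_{-i})$. The next lemma says that each individual who is sensitive to the outside uses up part of the limited range of $G_A$.

\begin{lemma}
Under Assumptions 1 and 2, $\nabla_iG_A(z)\ge\rho\,\delta_i^A(z)$ for all $i\in A$ and all $z$. In particular, $G_A$ is nondecreasing.
\end{lemma}

\begin{proof}
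Fix $z_{-i}$, and write $P_s^\pm$ and $E_s^\pm$ for the laws and expectations on $A$ when $z_i=s$. Let $W(y)$ be proportional to $P_1^-(y)/P_0^-(y)$, with $W(0)=1$. Then $P_1^\pm\propto WP_0^\pm$ for both signs, and hence
\begin{equation}\label{ratio}
\nabla_iG_A=\log\frac{E_0^+W}{E_0^-W}=\log\frac{E_1^-W^{-1}}{E_1^+W^{-1}}.
\end{equation}

Raising $y_j$ from 0 to 1 increases $\log W$ by the effect of $z_i$ on $\lambda_j^A$. This increase lies in $[0,B_{ji}]$ for $j\ne i$, and it is at least $\beta$ for $j=i$. So $W$ is nondecreasing. Let $e^b$ be its value when only $y_i$ equals 1. Then
\[
1\le W\le e^B\ \text{ when }y_i=0,
\qquad
e^b\le W\le e^{b+B}\ \text{ when }y_i=1 .
\]

Couple $P_s^-$ and $P_s^+$ so that $Y^-\le Y^+$. The event $\{Y_i^-=0,Y_i^+=1\}$ has probability $d_s=m_i^{A,+}(s,z_{-i})-m_i^{A,-}(s,z_{-i})$. On this event $W(Y^-)\le e^{-\beta}W(Y^+)$. Therefore
\[
E_0^+W-E_0^-W\ge(1-e^{-\beta})e^bd_0,
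\qquad
E_1^-W^{-1}-E_1^+W^{-1}\ge(1-e^{-\beta})e^{-B}d_1 .
\]
Also $E_0^+W\le e^{b+B}$ and $E_1^-W^{-1}\le1$. Applying $\log(x/x')\ge(x-x')/x$ to the two expressions in (\ref{ratio}) gives $\nabla_iG_A\ge\rho d_0$ and $\nabla_iG_A\ge\rho d_1$.
\end{proof}

For independent treatments, $EG_A(Z)$ is affine in each $p_i$, with
\begin{equation}\label{russo}
\frac{\partial}{\partial p_i}EG_A(Z)=E\nabla_iG_A(Z).
\end{equation}
This is the Margulis--Russo formula.

\begin{proof}[Proof of Theorem 1 and of (\ref{shift})]
By Lemma~2 and (\ref{russo}), for any set $A$,
\[
\rho\int_0^1\sum_{i\in A}E_\alpha\delta_i^A(Z)\,d\alpha
\le G_A(1,\dots,1)-G_A(0,\dots,0)\le\sum_{i\in A}c_i^A .
\]
Sum over the groups and divide by $n$ to obtain the theorem.

By Proposition~1(b), for $a\in[\alpha-\eta,\alpha]$,
\[
\Yb^+(s;\alpha-\eta)\le\Yb^+(s;a)\le\Yb^-(s;a)+\Delta(a)\le\Yb(s;\alpha)+\Delta(a).
\]
Averaging over $a$ gives the first inequality in (\ref{shift}). The second follows in the same way from $a\in[\alpha,\alpha+\eta]$.
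\end{proof}

\begin{proof}[Proof of Theorem 2]
(a) We omit the argument $*$. Let $\bar\alpha=\lceil\ell\alpha\rceil/\ell$. The interval $[\Yb^-(\alpha),\Yb^+(\bar\alpha)]$ contains $\Yb(\alpha)$, $\Yb^-(\bar\alpha)$ and $\Yb^+(\bar\alpha)$. Hence
\[
|\widehat F(\alpha)-\Yb(\alpha)|\le
\{\Yb^+(\bar\alpha)-\Yb^-(\alpha)\}
+\{\Yh^+(\bar\alpha)-\Yb^+(\bar\alpha)\}_+
+\{\Yb^-(\bar\alpha)-\Yh^-(\bar\alpha)\}_+ .
\]
The first term integrates to at most $1/\ell+\kappa/\rho$, by the monotonicity of $\Yb^+$ and Theorem~1. Each of $\Yh^\pm(\bar\alpha)$ has variance at most $\ell/N^*$. The positive part of a centered variable has mean at most half its standard deviation, so the last two terms together have mean at most $(\ell/N^*)^{1/2}$. The choice of $\ell$ gives the result.

(b) The upper bound follows from (a), because $\rho\ge\beta/(2e)$ in this class.

For the lower bound, put $r=\kappa_0/\beta\le1$ and $\bar z=n^{-1}\sum_jz_j$. For $\theta\in[0,2]$ and $\xi\in\{0,1\}$, consider the auto-logistic population with
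\[
\lambda_i=h\sum_{j\in A_g\setminus\{i\}}(y_j-\tfrac12)+\beta(z_i-\theta+\xi r\bar z),
\qquad i\in A_g .
\]
It belongs to the class for every $h\ge0$. As $h\to\infty$, the members of group $g$ share a single outcome. That outcome has log odds $\beta n_g(\bar z_g-\theta+\xi r\bar z)$, where $\bar z_g$ is the proportion treated in the group. Choose $h$ sufficiently large for each partition. By the law of large numbers, as $\min_gn_g\to\infty$, the curve $\Yb(*;\alpha)$ is then within $o(1)$ of the step function $1\{\alpha>\theta/(1+\xi r)\}$ in $L^1[0,1]$, uniformly in $\theta$.

Fix a design and an estimator. Let $\mathcal R_z(\theta,\xi)$ be the expected loss given $Z=z$. For $\theta\in[0,1]$, the populations $(\theta,0)$ and $(\theta+r\bar z,1)$ have exactly the same outcome law at the assignment $z$. Their steps lie in $[0,1]$ and are $r|\theta-\bar z|/(1+r)$ apart. By the triangle inequality,
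\[
\mathcal R_z(\theta,0)+\mathcal R_z(\theta+r\bar z,1)\ge\tfrac12r|\theta-\bar z|-o(1).
\]
Integrating over $\theta\in[0,1]$ gives
\[
\int_0^1\mathcal R_z(\theta,0)\,d\theta+\int_0^2\mathcal R_z(\theta,1)\,d\theta\ge\frac r8-o(1),
\]
uniformly in $z$. After averaging over the design, the left side is at most three times the worst-case risk. That risk is therefore at least $r/24-o(1)$.
\end{proof}

\subsection*{Derivations for Geographic Networks: Approach 2}

For a square $Q$, let $X_Q(z)=\sum_{i\in Q}\delta_i^Q(z)$. This depends only on the treatments in $Q$. By Lemma~1(c), if $Q$ is partitioned into smaller squares, then $X_Q$ is at most the sum of their $X$'s.

Let $\Lambda$ be a square of side $(M+2)L$, divided into $(M+2)^2$ squares of side $L$. The central $M^2$ squares form the \emph{core} $A$. The other $4M+4$ squares form the \emph{frame}. Write $z^1$ and $z^0$ for $z$ with everyone in the core treated and untreated, respectively. The next lemma sharpens the crude bound on the range of $G_\Lambda$: only those people in the frame who are themselves sensitive contribute.

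\begin{lemma}
Under Assumptions 1 and 3,
\[
G_\Lambda(z^1)-G_\Lambda(z^0)\le\frac JL\sum_{Q\text{ in the frame}}X_Q(z).
\]
\end{lemma}

\begin{proof}
The frame consists of $L$ concentric rings, each one cell wide. Let $\Gamma$ be the set of individuals in one ring, and let $O$ be the set of those in $\Lambda$ lying farther out. Define
\[
g(y_\Gamma)=\log E_z^{\Lambda,-}\Big[\exp\Big(\sum_{i\in\Lambda}c_i^\Lambda Y_i\Big)\Bigm|Y_\Gamma=y_\Gamma\Big].
\]
The coefficients $c_i^\Lambda$ vanish except in the outermost ring, which lies in $\Gamma\cup O$. For $i\in O$, the function $\lambda_i^\Lambda$ involves only individuals in $\Gamma\cup O$. Thus the conditional law of $Y_O$ given the rest of $\Lambda$ depends only on $y_\Gamma$ and $z_{\Gamma\cup O}$. It follows that $g$ is the same function under $z^0$ and $z^1$.

The marginal of $P_z^{\Lambda,+}$ on $\Gamma$ is proportional to $e^g$ times the marginal of $P_z^{\Lambda,-}$. So the change in $g$ when $y_i$ is raised equals the difference between the two log odds of $Y_i$ given $Y_{\Gamma\setminus\{i\}}$. Under either law, the full conditional log odds of $Y_i$ lies in $[\lambda_i^\Lambda(0,z),\lambda_i^\Lambda(0,z)+J]$. A conditional probability given fewer variables is an average of full conditional probabilities, so its log odds lies in the same interval. Hence changing one coordinate changes $g$ by at most $J$.

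By Jensen's inequality,
\[
G_\Lambda(z^1)=-\log E_{z^1}^{\Lambda,+}e^{-g}\le E_{z^1}^{\Lambda,+}g,
\qquad
G_\Lambda(z^0)=\log E_{z^0}^{\Lambda,-}e^{g}\ge E_{z^0}^{\Lambda,-}g .
\]
Lemma~1(b) gives $P_{z^0}^{\Lambda,-}\preceq P_{z^1}^{\Lambda,+}$. Using this coupling and then Lemma~1(c),
\[
G_\Lambda(z^1)-G_\Lambda(z^0)
\le J\sum_{i\in\Gamma}\{m_i^{\Lambda,+}(z^1)-m_i^{\Lambda,-}(z^0)\}
\le J\sum_{i\in\Gamma}\delta_i^{Q(i)}(z),
\]
where $Q(i)$ is the frame square containing $i$. Average over the $L$ rings.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Set
\[
t=\frac{32J}{\rho},\qquad
q=\frac14\exp\Big\{-\frac{Kt^2}{\varepsilon(1-\varepsilon)}\Big\}.
\]
Choose a power of two $R$ such that $M=R-2\ge\max(40/q,\,t/\varepsilon)$, and put
\[
\gamma=\frac{q}{4\log R}\le\frac12,\qquad u(L)=2KL^{2-\gamma}.
\]
We prove by induction over powers of two that $EX_Q\le u(L)$ for every square $Q$ of side $L$.

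For $L\le R$ this holds because $X_Q\le KL^2$ and $R^\gamma=e^{q/4}\le2$. Now suppose it holds for all sides up to $L$. Let $\Lambda$ have side $RL$, with core and frame as above, and define
\[
X=\sum_{i\in A}\delta_i^\Lambda(Z),\qquad\mu=M^2u(L).
\]
We show that $X$ seldom exceeds $\mu$ by much, while it falls below $\mu/2$ with probability at least $q$.

\emph{Step 1: second moments.} We claim that $EX_Q^2\le3u(l)^2$ for squares of side $l\le L$, with $l$ a power of two. This is clear for $l=1$. For larger $l$, bound $X_Q$ by the sum over its four quarters, which are independent. By induction on $l$,
\[
EX_Q^2\le4\cdot3u(l/2)^2+12u(l/2)^2=24u(l/2)^2\le3u(l)^2,
\]
because $u(l)^2/u(l/2)^2=2^{4-2\gamma}\ge8$.

\emph{Step 2: the upper tail.} Let $S$ be the sum of $X_Q$ over the $M^2$ squares of the core. Then $X\le S$ and $ES\le\mu$. By independence and Step~1, $\operatorname{Var}S\le3M^2u(L)^2$. Hence
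\begin{equation}\label{upper}
E(X-\mu)_+\le E(S-ES)_+\le2Mu(L)=\frac{2\mu}{M}.
\end{equation}

\emph{Step 3: a slightly higher coverage makes $X$ small.} Put $v_0=t/(ML)\le\varepsilon$. For $0\le v\le v_0$, let $\Pr_{(v)}$ and $E_{(v)}$ refer to the assignment in which $p_i$ is replaced by $p_i+v$ for each $i$ in the core. The law of the treatments in the frame does not change. By Lemma~2, (\ref{russo}), Lemma~3 and the induction hypothesis,
\begin{align*}
\rho\int_0^{v_0}E_{(v)}X\,dv
&\le E_{(v_0)}G_\Lambda(Z)-E_{(0)}G_\Lambda(Z)\\
&\le E\{G_\Lambda(Z^1)-G_\Lambda(Z^0)\}
\le\frac JL(4M+4)u(L)\le\frac{8J\mu}{ML}.
\end{align*}
So there is a $v\in[0,v_0]$ with $E_{(v)}X\le8J\mu/(\rho t)=\mu/4$. By Markov's inequality, $\Pr_{(v)}(X\le\mu/2)\ge1/2$.

\emph{Step 4: chance variation can mimic the higher coverage.} The core has at most $KM^2L^2$ residents. The likelihood ratio of $\Pr_{(v)}$ with respect to the actual assignment law therefore has second moment
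\[
\prod_{i\in A}\Big\{1+\frac{v^2}{p_i(1-p_i)}\Big\}
\le\exp\Big\{\frac{KM^2L^2v_0^2}{\varepsilon(1-\varepsilon)}\Big\}=\frac1{4q}.
\]
The bound does not depend on $M$ or $L$. This is where dimension two is essential. The Cauchy--Schwarz inequality gives $(1/2)^2\le\Pr(X\le\mu/2)/(4q)$, that is,
\begin{equation}\label{lower}
\Pr(X\le\mu/2)\ge q .
\end{equation}

\emph{Step 5: contraction.} By (\ref{upper}) and (\ref{lower}),
\[
EX=E\min(X,\mu)+E(X-\mu)_+\le\mu\Big(1-\frac q2+\frac2M\Big).
\]
By Lemma~1(c), the frame contributes at most $(4M+4)u(L)\le8\mu/M$ to $EX_\Lambda$. Since $M\ge40/q$,
\[
EX_\Lambda\le\mu\Big(1-\frac q2+\frac{10}M\Big)
\le\mu\Big(1-\frac q4\Big)
\le R^2e^{-q/4}u(L)=u(RL).
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary 1]
There are $D^2/L^2\le n/(kL^2)$ squares, so Theorem~3 gives the bound on $\Delta$. Since $n_g\le KL^2$, we also have $N^*\ge n/(KL^2)$.

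For (a), Proposition~1(c) bounds the error by $O(L^{-\gamma})+O_p(Ln^{-1/2})$. The stated choice of $L$ balances the two terms.

For (b), the estimator is nondecreasing in $Y$ and unbiased in both the lower and the upper population. In each of them it is a sum of independent terms, the $g$th of which lies in $[0,\varepsilon^{-KL^2-1}n_g/n]$. Its variance there is at most $\varepsilon^{-2KL^2-2}KL^2/n$, which tends to zero. Now apply Proposition~1(a) and (b).

For (c), let $\alpha<\alpha'$. Changing the coverage from $\alpha$ to $\alpha'$ changes the law of one group's assignment by at most $KL^2(\alpha'-\alpha)$ in total variation. Hence
\[
0\le\Yb(s;\alpha')-\Yb(s;\alpha)
\le\Yb^+(s;\alpha')-\Yb^-(s;\alpha)
\le\Delta(\alpha')+KL^2(\alpha'-\alpha).
\]
Take $L$ to be the largest power of two not exceeding $\min\{D,(\alpha'-\alpha)^{-1/(2+\gamma)}\}$. If $L=D$, there is a single group and $\Delta=0$. Otherwise use the bound on $\Delta$ already proved.
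\end{proof}

\begin{proof}[Proof of Proposition 2]
Write $j\sim i$ for cells sharing a side. For $\xi=0,1$, consider
\[
\lambda_i=h\sum_{j\sim i}(y_j-\tfrac12)+b(z_i-1)+\frac{\xi}{n},\qquad b\ge\beta .
\]
Assumptions 1--3 hold with $J=4h$ and $B=0$. Let $U=n^{-1}\sum_iY_i$.

When $\xi=0$ and everyone is treated, the outcomes follow the zero-field Ising model on a square with free boundary. For a sufficiently large fixed $h$, this model has long-range order: $\operatorname{Var}U\ge v>0$ for all large $n$. This is the classical result of Peierls (see Griffiths, 1964).

At every assignment, the outcome law for $\xi=1$ is the law for $\xi=0$ tilted by $e^U$. The function $e^x-x$ is nondecreasing on $[0,1]$, so the two values of $\Yb(*;1)$ differ by
\[
\frac{\operatorname{Cov}(U,e^U)}{Ee^U}\ge\frac{\operatorname{Var}U}{e}\ge\frac ve .
\]
When no one is treated, $\lambda_i\le2h+1-b$. For $b$ large, both values of $\Yb(*;0)$ therefore lie in $[0,v/(2e)]$. The two overall effects then differ by at least $v/(2e)$.

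Under any design, the likelihood ratio of the two data laws lies in $[e^{-1},e]$. The expected absolute errors of any estimator in the two populations thus sum to at least $v/(2e^2)$. The result follows with $c=v/(4e^2)$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aizenman, M., Harel, M. and Peled, R. (2020). Exponential decay of correlations in the 2D random field Ising model. \emph{J. Stat. Phys.} \textbf{180} 304--331.

Aizenman, M. and Peled, R. (2019). A power-law upper bound on the correlations in the 2D random field Ising model. \emph{Comm. Math. Phys.} \textbf{372} 865--892.

Aizenman, M. and Wehr, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} \textbf{130} 489--528.

Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. \emph{Ann. Appl. Stat.} \textbf{11} 1912--1947.

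Basse, G. W. and Airoldi, E. M. (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. \emph{Sociol. Methodol.} \textbf{48} 136--151.

Bhattacharya, S. and Sen, S. (2024). Causal effect estimation under network interference with mean-field methods. arXiv:2407.19613.

Blume, L. E. (1993). The statistical mechanics of strategic interaction. \emph{Games Econom. Behav.} \textbf{5} 387--424.

Bricmont, J. and Kupiainen, A. (1988). Phase transition in the 3d random field Ising model. \emph{Comm. Math. Phys.} \textbf{116} 539--572.

Brock, W. A. and Durlauf, S. N. (2001). Discrete choice with social interactions. \emph{Rev. Econ. Stud.} \textbf{68} 235--260.

Chatterjee, S. (2018). On the decay of correlations in the random field Ising model. \emph{Comm. Math. Phys.} \textbf{362} 253--267.

Dario, P., Harel, M. and Peled, R. (2024). Quantitative disorder effects in low-dimensional spin systems. \emph{Comm. Math. Phys.} \textbf{405}.

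Ding, J. and Xia, J. (2021). Exponential decay of correlations in the two-dimensional random field Ising model. \emph{Invent. Math.} \textbf{224} 999--1045.

Georgii, H.-O. (2011). \emph{Gibbs Measures and Phase Transitions}, 2nd ed. De Gruyter, Berlin.

Georgii, H.-O., H\"aggstr\"om, O. and Maes, C. (2001). The random geometry of equilibrium phases. In \emph{Phase Transitions and Critical Phenomena} \textbf{18} 1--142. Academic Press.

Griffiths, R. B. (1964). Peierls proof of spontaneous magnetization in a two-dimensional Ising ferromagnet. \emph{Phys. Rev.} \textbf{136} A437--A439.

Holley, R. (1974). Remarks on the FKG inequalities. \emph{Comm. Math. Phys.} \textbf{36} 227--231.

Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. \emph{J. Amer. Statist. Assoc.} \textbf{103} 832--842.

Imry, Y. and Ma, S.-K. (1975). Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} \textbf{35} 1399--1401.

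Kandiros, V., Harshaw, C. and S\"avje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

Lauritzen, S. L. and Richardson, T. S. (2002). Chain graph models and their causal interpretations. \emph{J. R. Stat. Soc. Ser. B} \textbf{64} 321--348.

Lebowitz, J. L. and Martin-L\"of, A. (1972). On the uniqueness of the equilibrium state for Ising spin systems. \emph{Comm. Math. Phys.} \textbf{25} 276--282.

Leung, M. P. (2022a). Causal inference under approximate neighborhood interference. \emph{Econometrica} \textbf{90} 267--293.

Leung, M. P. (2022b). Rate-optimal cluster-randomized designs for spatial interference. \emph{Ann. Statist.} \textbf{50} 3064--3087.

Leung, M. P. (2023). Cluster-randomized trials with cross-cluster interference. Preprint.

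S\"avje, F., Aronow, P. M. and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. \emph{Ann. Statist.} \textbf{49} 673--701.

Sobel, M. E. (2006). What do randomized studies of housing mobility demonstrate? Causal inference in the face of interference. \emph{J. Amer. Statist. Assoc.} \textbf{101} 1398--1407.

Tchetgen Tchetgen, E. J., Fulcher, I. R. and Shpitser, I. (2021). Auto-g-computation of causal effects on a network. \emph{J. Amer. Statist. Assoc.} \textbf{116} 833--844.

Tchetgen Tchetgen, E. J. and VanderWeele, T. J. (2012). On causal inference in the presence of interference. \emph{Stat. Methods Med. Res.} \textbf{21} 55--75.

VanderWeele, T. J., Tchetgen Tchetgen, E. J. and Halloran, M. E. (2014). Interference and sensitivity analysis. \emph{Statist. Sci.} \textbf{29} 687--706.

\endgroup
\end{document}
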